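# On the Optimality of Bisector PSK for Channels with Phase Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract**—Bernardo, Zhu and Evans stated that the complex Gaussian channel with $b$-bit phase quantization has, for every $b$ and every signal-to-noise ratio (SNR), a capacity-achieving $2^b$-PSK input on the bisectors of the quantizer sectors. We show that this theorem is false, so it has no proof at full strength. In any given SNR interval and for all sufficiently large $b$, there are SNRs at which PSK on the sector *boundaries* has a strictly higher rate. We then give short proofs of a corrected version. Capacity is always achieved by at most two PSK rings. The stated formula is exact for $b\le2$, and for every $b$ at sufficiently high SNR. At a fixed SNR its error is doubly exponentially small in $b$. Finally, the ergodic capacity theorem for Rayleigh fading with receiver side information holds as stated, and we give it a new proof.

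## I. Introduction

A $b$-bit phase quantizer reports which of $2^b$ equal sectors contains the received sample. For $b\le2$ this amounts to one-bit quantization of real components, and the optimal inputs are known. Singh, Dabeer and Madhow [4] proved that antipodal signaling is optimal on the real channel. Optimality of QPSK on the complex channel appears in [5], [6]. Rates of PSK with finer phase quantizers were studied in [7].

Bernardo, Zhu and Evans [1], [2] stated the natural extension to all $b$: equiprobable $2^b$-PSK on the sector bisectors achieves capacity. They derived fading versions in [1] and applied similar techniques to polar quantizers in [3]. We know of no other proof of their theorem and of no earlier correction.

The aim of this work was a simpler proof of that theorem. That aim cannot be met, because the theorem is false. Our contributions are as follows.

- We disprove it for all sufficiently large $b$ (Theorem 1). The proof uses no numerical computation.
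- We give the capacity for all $b$ and all SNRs, prove the original formula in two regimes, and bound its error everywhere (Theorem 2).
- We prove the coherent Rayleigh theorem of [1] in full (Theorem 3).

No lemma of [1] is assumed. The symmetrization of the input is taken from [1], and the reduction to two rings is a standard convexity argument (cf. [8]). The disproof uses Darboux's method [9, Ch. VI], and the error bound uses the usual analysis of the trapezoidal rule [10]. Our convexity lemma combines a Bochner-type identity [11] with a covariance bound from log-concavity [12], a combination familiar from stochastic localization [13].

*Notation:* Logarithms are natural, so rates are in nats. We put $M=2^b$ and $\delta=\pi/M$, and identify $\mathbb C$ with $\mathbb R^2$. The Gaussian tail function is $Q$, and $h$ is the binary entropy function.

## II. Problem Formulation and Main Results

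The receiver observes the index $Y$ of the sector
$$K_y=\{v:\ 2y\delta\le\angle v<2(y+1)\delta\},\qquad y=0,\dots,M-1,$$
that contains $V=GX+Z$. Here $Z\sim\mathcal{CN}(0,\sigma^2)$ and $\mathbb E|X|^2\le P$. We consider three models of [1].

- **Model A:** $G=g\neq0$ is a known constant.
- **Model B:** $G\sim\mathcal{CN}(g,\gamma^2)$ is drawn afresh for each symbol and is unknown at both ends.
- **Model C:** $G\sim\mathcal{CN}(0,\gamma^2)$ is known at the receiver only.

The quantizer ignores scale. In Model A it therefore sees $U+N$, where $U=\sqrt2\,gX/\sigma$ and $N$ is standard Gaussian in $\mathbb R^2$. The power constraint becomes $\mathbb E|U|^2\le2\nu$, where $\nu=|g|^2P/\sigma^2>0$ is the SNR. We write $C(\nu)$ for the capacity.

**Definition 1.** The channel law and the conditional entropy are
$$W_y(x)=\Pr(x+N\in K_y),\qquad w(x)=-\sum_yW_y(x)\ln W_y(x).$$
We write $w(\nu,\theta)=w(\sqrt{2\nu}e^{j\theta})$ and denote its average over $\theta$ by $\bar w(\nu)$.

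**Definition 2.** The *$(\nu,\theta)$-ring* is the uniform distribution on the $M$ points $\sqrt{2\nu}e^{j(\theta+2k\delta)}$. It is *bisector PSK* if $\theta=\delta$ and *boundary PSK* if $\theta=0$.

Rotation by $2\delta$ permutes the sectors cyclically. Hence $w$ has period $2\delta$ in $\theta$, a ring makes $Y$ uniform, and the rate of a ring is
$$R(\nu,\theta)=\ln M-w(\nu,\theta).$$
In this notation, [1, Theorem 1] asserts that for all $b$ and $\nu$,
$$C(\nu)=R(\nu,\delta).\tag{1}$$

**Theorem 1.** *For every nonempty open interval $\mathcal I\subset(0,\infty)$ there is a $b_0$ with the following property. For every $b\ge b_0$, some $\nu\in\mathcal I$ satisfies*
$$R(\nu,0)>R(\nu,\delta).$$
*At this SNR, (1) is false and bisector PSK does not achieve capacity.*

**Remark on Theorem 1:** The proof shows that the difference of the two rates changes sign repeatedly as $\nu$ varies. It does not give an explicit $b_0$.

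**Theorem 2.** *The following hold for Model A.*

*(i) Let $\breve w$ be the greatest convex minorant of $w_*(t)=\min_\theta w(t,\theta)$ on $[0,\infty)$. For all $b$ and $\nu$,*
$$C(\nu)=\ln M-\breve w(\nu),$$
*and a mixture of at most two rings achieves capacity.*

*(ii) Formula (1) holds for all $\nu$ if $b\le2$. For each $b\ge3$, it holds for all sufficiently large $\nu$.*

*(iii) For all $b$, $\nu$ and $\theta$,*
$$0\le C(\nu)-R(\nu,\theta)\le 8(b+3)\exp\left(-\frac{2^b}{5\sqrt{b(1+\nu)}}\right).$$

**Remark on Theorem 2:** The case $b\le2$ is known [4]–[6]. Part (iii) shows that the failure in Theorem 1 is too small to matter in practice or to appear in a plot.

**Theorem 3.** *For every $b$, the ergodic capacity of Model C is*
$$\ln M-\mathbb E\,\bar w\big(|G|^2P/\sigma^2\big).$$
*It is achieved by every input of constant amplitude $\sqrt P$ whose law is invariant under rotation by $2\delta$.*

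**Remark on Theorem 3:** This is [1, Theorem 3]. It survives because the fading averages out the angle.

Section III proves Theorem 1 and is independent of the later sections. Section IV proves Theorem 2, and Section V treats fading.

## III. Failure of Bisector PSK on the Gaussian Channel with Fixed Gain

The two rates are Riemann sums of one periodic function over interlaced grids. Their difference is therefore a sum of high Fourier coefficients, whose signs are governed by complex zeros of the channel law.

### A. The Rate Gap as a Sum of Fourier Coefficients

Put $r=\sqrt{2\nu}$ and define
$$A(z)=\int_0^\infty s\,e^{-s^2/2+sz}\,ds,\qquad
F(\zeta)=\frac12\int_{-1}^1A\Big(\frac r2\big(\zeta e^{j\delta t}+\zeta^{-1}e^{-j\delta t}\big)\Big)\,dt .$$
The definition of $F$ makes sense for every real $\delta\ge0$. The function $F$ is jointly continuous in $(r,\delta,\zeta)$, holomorphic in $\zeta\ne0$, and positive on the unit circle. It satisfies $F(1/\zeta)=F(\zeta)$ and $F(\bar\zeta)=\overline{F(\zeta)}$. On the unit circle, write
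$$F\ln F=\sum_{n\in\mathbb Z}c_n\zeta^n,\qquad c_{-n}=c_n\in\mathbb R .$$

Let $|x|=r$ and $\delta=\pi/M$. In polar coordinates, the phase of $x+N$ relative to $x$ has density $e^{-\nu}A(r\cos\phi)/2\pi$. So a sector whose bisector makes an angle $\alpha$ with $x$ has probability $e^{-\nu}F(e^{j\alpha})/M$. Consequently,
$$\ln M-w(x)=-\nu+\frac{e^{-\nu}}M\sum_\alpha (F\ln F)(e^{j\alpha}),$$
where the sum is over the $M$ sectors.

For bisector PSK the angles $\alpha$ are the even multiples of $\delta$. For boundary PSK they are the odd multiples. The sum $\sum_{k=0}^{2M-1}(-1)^ke^{jnk\delta}$ equals $2M$ if $n$ is an odd multiple of $M$, and it vanishes otherwise. Therefore
$$R(\nu,\delta)-R(\nu,0)=4e^{-\nu}\,(c_M+c_{3M}+c_{5M}+\cdots).\tag{2}$$

### B. Properties of $A$, $F$ and $c_n$

**Lemma 1.** *The entire function $A$ has zeros. Each zero $z$ is simple, lies on neither coordinate axis, and satisfies $A(-z)\neq0$.*

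*Proof.* Integration by parts and the Gaussian integral give
$$zA'(z)=(1+z^2)A(z)-1,\qquad A(z)-A(-z)=\sqrt{2\pi}\,z\,e^{z^2/2}.$$
Since $A>0$ on $\mathbb R$, no zero is real. At a zero, the first identity gives $A'(z)\ne0$ and the second gives $A(-z)\ne0$. Since $A(\bar z)=\overline{A(z)}$, no zero is purely imaginary.

Also $|A(z)|\le A(|z|)\le1+\sqrt{2\pi}|z|e^{|z|^2/2}$, so $A$ has finite order. If $A$ had no zeros, Hadamard's factorization theorem would give $A=e^q$ with $q$ a polynomial. The first identity would then read $e^{-q}=1+z^2-zq'$. This forces $q$ to be constant, but $A$ is not constant. ∎

**Lemma 2.** *Every nonempty open interval in $(0,\infty)$ contains an interval $[r_1,r_2]$, with $r_1<r_2$, for which there are $\delta_0>0$ and $\varrho>1$ with the following properties.*

*(a) For $(r,\delta)\in\mathcal D=[r_1,r_2]\times[0,\delta_0]$, the function $F$ has exactly four zeros in the annulus $1/\varrho\le|\zeta|\le\varrho$. They are simple and equal $\xi,\bar\xi,1/\xi,1/\bar\xi$, where $\xi=\xi(r,\delta)$ is continuous, $\operatorname{Im}\xi>0$ and $1<|\xi|<\varrho$.*

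*(b) $\arg\xi(r_1,0)\ne\arg\xi(r_2,0)$.*

*Proof.* See Appendix A. ∎

**Proposition 1.** *Uniformly on $\mathcal D$, as $n\to\infty$,*
$$c_n=-\frac2{n^2}\operatorname{Re}\big[\xi F'(\xi)\,\xi^{-n}\big]+O\big(n^{-3}|\xi|^{-n}\big).$$

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 1

Apply Lemma 2 to the interval of values $r=\sqrt{2\nu}$ with $\nu\in\mathcal I$. On the rectangle $\mathcal D$, write
$$\xi=|\xi|e^{j\phi},\qquad \xi F'(\xi)=\lambda e^{j\beta},$$
with $\phi$, $\beta$ and $\lambda$ continuous. This is possible with $\lambda>0$ because the zero $\xi$ is simple. By compactness, $\beta$ is bounded, $\lambda$ is bounded away from $0$, and $|\xi|$ is bounded away from $1$.

Take $\delta=\pi/M\le\delta_0$. Equation (2) and Proposition 1 give, uniformly for $r\in[r_1,r_2]$,
$$R(\nu,0)-R(\nu,\delta)=\frac{8e^{-\nu}}{M^2|\xi|^M}\Big[\lambda\cos(\beta-M\phi)+O(1/M)\Big].\tag{3}$$

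By Lemma 2(b), the difference $\phi(r_1,\pi/M)-\phi(r_2,\pi/M)$ has a nonzero limit as $M\to\infty$. So for all large $M$, the continuous function $r\mapsto\beta-M\phi$ changes by more than $2\pi$ across $[r_1,r_2]$. At some $r$ the cosine equals $1$, and there (3) is positive once $M$ is large enough. ∎

*A numerical pointer, not used in any proof.* Expanding (2) at $\nu=0$ gives
$$R(\nu,\delta)-R(\nu,0)=4\kappa_M\nu^{M/2}+O(\nu^{M/2+1}),$$
where $\kappa_M$ is the coefficient of $z^M$ in $B\ln B$ and
$$B(z)=1+\sum_{n\ge1}\frac{\Gamma(1+n/2)}{n!}\,\frac{\sin n\delta}{n\delta}\,z^n.$$
A non-rigorous hand estimate from the smallest zeros of $B$ gives $\kappa_{64}\approx-4\times10^{-52}$. This suggests that (1) already fails for $b=6$ at low SNR. We have not certified this value.

### D. The Gap in the Earlier Argument

The proof of [1, Proposition 5] compares the angles $0$ and $\delta$ through an entropy inequality, [1, Lemma 8]. That lemma says that replacing each pair of masses $(a_y,a_y)$ by $(a_y-b_y,\,a_y+c_y)$ cannot increase entropy, provided $0\le b_y<a_y$, $c_y\ge0$ and $\sum b_y=\sum c_y$.

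This is false. The choice $(a_y)=(0.1,0.4)$, $(b_y)=(0,0.1)$, $(c_y)=(0.1,0)$ turns $(0.1,0.1,0.4,0.4)$ into $(0.1,0.2,0.3,0.4)$. The entropy rises from about $1.19$ to about $1.28$ nats.

Separately, the proof of [1, Proposition 2], on convexity of $w(\nu,\theta)$ in $\nu$, uses a formula for $\partial_\nu^2w$ with $\partial_\nu W_y/W_y$ in place of $(\partial_\nu W_y)^2/W_y$. We neither use nor decide that proposition.

## IV. Capacity of the Gaussian Channel with Fixed Gain

### A. Properties of $W_y$ and $w$

Fix the input $x$. Differentiation under the integral sign gives
$$m_y:=\nabla\ln W_y=\mathbb E[N\mid Y=y],\qquad S_y:=-\nabla^2\ln W_y=I-\operatorname{Cov}(N\mid Y=y).$$
Prékopa's theorem [12] states that marginals of log-concave functions are log-concave. Since $K_y$ is convex, it applies to $\mathbf 1_{K_y}(v)e^{-|v-x|^2/2}$ and shows that $W_y$ is log-concave. Hence
$$0\preceq S_y\preceq I.\tag{4}$$

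Let $\psi(t)=h(Q(\sqrt{2t}))$. If $x$ is at distance $D$ from a line, then $\psi(D^2/2)$ is the entropy of the side on which $x+N$ falls.

**Lemma 3.** *The functions $\bar w$ and $\psi$ are strictly decreasing and strictly convex. Moreover,*
$$-\bar w'(\nu)\ge\frac{e^{-2\nu\sin^2\delta}}{\pi(1+\nu)}.$$

*Proof.* See Appendix C. ∎

In the next lemma, $x$ and $\eta$ are real vectors, so that $x+j\eta\in\mathbb C^2$.

**Lemma 4.** *The function $w$ extends holomorphically to a neighborhood of the tube $\{x+j\eta:|\eta|\le1\}$. On the tube,*
$$|w(x+j\eta)|\le\sqrt e\,(\ln M+2).$$
*If $W_0(x)\ge3/4$, then also $|w(x+j\eta)|\le12\,w(x)$.*

*Proof.* See Appendix D. ∎

### B. Structure of the Optimal Input: Symmetry and Number of Rings

Every input satisfies $I(U;Y)\le\ln M-\mathbb Ew(U)$. Rotating $U$ by an independent, uniformly chosen multiple of $2\delta$ preserves the power and $\mathbb Ew(U)$, and it makes $Y$ uniform. Thus
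$$C(\nu)=\ln M-\inf\{\mathbb Ew(U):\ \mathbb E|U|^2\le2\nu\}.\tag{5}$$

*Proof of Theorem 2(i).* The function $w_*$ is continuous and positive, and $w_*(t)\le w(t,\delta)\to0$ as $t\to\infty$. Hence $\breve w(t)\to0$. Also $\breve w(\nu)>0$, because $c(2\nu-t)\le w_*(t)$ for all $t$ when $c>0$ is small. So a supporting line $T$ of $\breve w$ at $\nu$ has negative slope, and every admissible input satisfies
$$\mathbb Ew(U)\ge\mathbb E\,T(|U|^2/2)\ge T(\nu)=\breve w(\nu).$$

The function $w_*-T$ is continuous and nonnegative, and it grows linearly. It has a zero $t_1\le\nu$ and a zero $t_2\ge\nu$. Otherwise, a slight tilt of $T$ would give an affine minorant of $w_*$ with a larger value at $\nu$.

Mix the best rings at SNRs $t_1$ and $t_2$, with weights that make the mean SNR equal to $\nu$. This input attains the bound. ∎

### C. Structure of the Optimal Input: When the Bisectors Are Optimal

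**Proposition 2.** *Fix $b\ge3$. For every sufficiently large $\nu$ there is a $\mu>0$ such that*
$$w(t,\theta)\ge w(\nu,\delta)-\mu(t-\nu)\qquad\text{for all }t\ge0\text{ and all }\theta.$$

*Proof.* See Appendix E. ∎

*Proof of Theorem 2(ii).* For $b\ge3$, take expectations in Proposition 2 and use (5). For $b\le2$, the two components of $N$ are independent, so Lemma 3 gives
$$w(t,\theta)=\psi(t\sin^2\theta)\ge\psi(t)=w(t,\delta)\qquad(b=1),$$
$$w(t,\theta)=\psi(t\cos^2\theta)+\psi(t\sin^2\theta)\ge2\psi(t/2)=w(t,\delta)\qquad(b=2).$$
In both cases $w(\cdot,\delta)$ is convex and decreasing. Jensen's inequality and (5) give (1). ∎

### D. Near-Optimality of Every Rotation

*Proof of Theorem 2(iii).* Put
$$\epsilon=\frac1{5\sqrt{b(1+\nu)}},\qquad \tau=e^{-M\epsilon},\qquad t_*=8b(1+\nu).$$
We may assume $M\epsilon\ge1$, since otherwise the claimed bound exceeds $\ln M$.

Let $t\le t_*$ and $|\operatorname{Im}\theta|\le\epsilon$. The imaginary part of $\sqrt{2t}(\cos\theta,\sin\theta)$ has length at most $\sqrt{2t_*}\sinh\epsilon<1$. By Lemma 4 and a contour shift, the $n$th Fourier coefficient of $w(t,\cdot)$ has modulus at most $\sqrt e(\ln M+2)e^{-|n|\epsilon}$. Only multiples of $M$ occur. So for real $\theta$,
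$$|w(t,\theta)-\bar w(t)|\le2\sqrt e\,(\ln M+2)\frac{\tau}{1-\tau}\le4(b+3)\tau.\tag{6}$$

Let $T$ be the tangent line to $\bar w$ at $\nu$. Since $\nu\le M^2/25$, we have $2\nu\sin^2\delta<1$. By Lemma 3, the slope of $T$ is then at most $-1/(9(1+\nu))$. For $t\ge t_*$ it follows that $T(t)\le b\ln2-7b/9<0$.

For $t\le t_*$, use (6) and $\bar w\ge T$. In both ranges we obtain $w(t,\theta)\ge T(t)-4(b+3)\tau$. Every admissible input therefore satisfies
$$\mathbb Ew(U)\ge\bar w(\nu)-4(b+3)\tau\ge w(\nu,\theta)-8(b+3)\tau,$$
and (5) completes the proof. ∎

## V. Capacity of Fading Channels with Phase-Quantized Output

### A. Noncoherent Rician Fading

**Corollary 1.** *Let $g\neq0$ and $\rho(p)=|g|^2p/(\gamma^2p+\sigma^2)$. Parts (ii) and (iii) of Theorem 2 hold for Model B with $\nu=\rho(P)$. For all sufficiently large $b$, bisector PSK fails to achieve capacity at some power $P$. Thus [1, Theorem 2] is also false as stated.*

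*Proof.* Given $X$, the output has the law of Model A with $U=\sqrt{2\rho(|X|^2)}\,e^{j\angle(gX)}$. Since $\rho$ is concave and increasing, $\mathbb E|U|^2\le2\rho(P)$. So the capacity is at most $C(\rho(P))$, while PSK of power $P$ attains $R(\rho(P),\theta)$ for any chosen $\theta$. This gives the first claim. For the second, apply Theorem 1 to $\mathcal I=(0,|g|^2/\gamma^2)$, which is the range of $\rho$ on $(0,\infty)$. ∎

### B. Rayleigh Fading with Side Information at the Receiver

*Proof of Theorem 3.* The phase of $G$ is uniform and independent of $(|G|,X)$. Hence
$$I(X;Y\mid G)\le\ln M-\mathbb E\,\bar w\big(|G|^2|X|^2/\sigma^2\big)\le\ln M-\mathbb E\,\bar w\big(|G|^2P/\sigma^2\big).$$
The second step is Lemma 3 together with Jensen's inequality, applied for fixed $G$. Invariance under rotation by $2\delta$ makes $Y$ uniform given $G$, which gives equality in the first step. Constant amplitude $\sqrt P$ gives equality in the second. ∎

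The proof of [1, Theorem 4], where the transmitter also knows $G$, applies (1) in each fading state. It is therefore invalid for large $b$. We do not determine the capacity of that model.

## VI. Conclusion

Bisector PSK does not achieve the capacity of the phase-quantized Gaussian channel for all resolutions and SNRs. It is exactly optimal for $b\le2$ and at high SNR. For fine quantizers at a fixed SNR, it is optimal up to a doubly exponentially small error.

We have not determined the smallest $b$ for which (1) fails. In particular, we have not settled whether (1) holds at every SNR for $b=3,4,5$. It is also open whether a second ring is ever needed in Theorem 2(i).

## Appendix A: Proof of Lemma 2

At $\delta=0$ we have $F(\zeta)=A\big(\frac r2(\zeta+1/\zeta)\big)$. Let $z$ be a zero of $A$ in the upper half-plane, and let $\zeta_z$ be the solution of $\frac r2(\zeta+1/\zeta)=z$ with $|\zeta_z|>1$. Then $\operatorname{Im}\zeta_z>0$.

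The zeros of $F$ are the points $\zeta_z$, their conjugates, and the reciprocals of both. They are simple, by Lemma 1 and because $\zeta_z\ne\pm1$. From $z\pm r=r(\zeta_z\pm1)^2/(2\zeta_z)$ we get
$$r\big(|\zeta_z|+|\zeta_z|^{-1}\big)=|z-r|+|z+r|=:e_z(r).$$
So $|\zeta_z|$ is smallest when $e_z(r)$ is smallest.

Each $e_z$ is real-analytic on $\mathbb R$, and near $r=0$,
$$e_z(r)=2|z|+r^2(\operatorname{Im}z)^2/|z|^3+O(r^4).$$
Thus $e_z\equiv e_{z'}$ forces $z'=z$ or $z'=-\bar z$, and Lemma 1 excludes the second case. Two distinct zeros therefore tie at only finitely many $r$ in a bounded interval.

Since $2|z|\le e_z(r)\le2|z|+2r$, only finitely many zeros can minimize $e_z(r)$ as $r$ ranges over a bounded interval. Hence the given interval contains a point $r_0$ at which the minimizer $z_0$ is unique.

Choose $\varrho$ slightly larger than $|\zeta_{z_0}|$ at $r=r_0$. Then (a) holds at $(r,\delta)=(r_0,0)$. By Rouché's theorem and the joint continuity of $F$, the four simple zeros persist and move continuously for nearby $(r,\delta)$, and no other zero enters the annulus. The symmetries of $F$ give them the stated form. This proves (a) on a small rectangle $\mathcal D$.

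For (b), note that $\xi(r,0)=\zeta_{z_0}$ and write it as $e^{s+j\phi}$. Then $z_0=r\cosh s\cos\phi+jr\sinh s\sin\phi$. Both parts of $z_0$ are nonzero, so
$$r^2=\Big(\frac{\operatorname{Re}z_0}{\cos\phi}\Big)^2-\Big(\frac{\operatorname{Im}z_0}{\sin\phi}\Big)^2.$$
Thus $\phi$ determines $r$, and (b) follows. ∎

## Appendix B: Proof of Proposition 1

All bounds below are uniform on the compact set $\mathcal D$. On this set $|\xi|$ stays away from both $1$ and $\varrho$. Write
$$F(\zeta)=\tilde F(\zeta)\Big(1-\frac1{\zeta\xi}\Big)\Big(1-\frac1{\zeta\bar\xi}\Big)\Big(1-\frac\zeta\xi\Big)\Big(1-\frac\zeta{\bar\xi}\Big).$$
The function $\tilde F$ is holomorphic and zero-free on the closed annulus, and it is jointly continuous by Cauchy's formula. It is positive on the unit circle, where the four linear factors form conjugate pairs. So $\tilde F$ has a single-valued, uniformly bounded holomorphic logarithm on the annulus, real on the unit circle.

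On the unit circle, $\ln F$ is the sum of $\ln\tilde F$ and the principal logarithms of the four linear factors. The first three of these five terms are holomorphic and bounded on $1\le|\zeta|\le\varrho$. After multiplication by $F$, they contribute $O(\varrho^{-n})$ to $c_n$.

For the fourth term, write $F=\sum_{k\in\mathbb Z} f_k\zeta^k$, where the $f_k$ are real and $f_k=O(\varrho^{-|k|})$. The coefficient of $\zeta^n$ in $F(\zeta)\ln(1-\zeta/\xi)$ is
$$-\xi^{-n}\sum_{k<n}\frac{f_k\xi^k}{n-k}.$$
For $k<n$ we have
$$\frac1{n-k}=\frac1n+\frac k{n^2}+\frac{k^2}{n^2(n-k)},\qquad \frac1{n-k}\le\frac{1+|k|}n .$$
The numbers $f_k\xi^k$ decay geometrically in $|k|$. Therefore
$$\sum_{k<n}\frac{f_k\xi^k}{n-k}=\frac{F(\xi)}n+\frac{\xi F'(\xi)}{n^2}+O(n^{-3}),$$
and $F(\xi)=0$. The fifth term contributes the complex conjugate of the fourth. Finally, $\varrho^{-n}=O(n^{-3}|\xi|^{-n})$. ∎

## Appendix C: Proof of Lemma 3

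We treat dimensions $d=1$ and $d=2$ together. For $d=1$ the cells $K_y$ are the two half-lines, (4) still holds, and $\bar w=\psi$. Define
$$L=\Delta+x\cdot\nabla,\qquad J=\sum_y\frac{|\nabla W_y|^2}{W_y}.$$
Since $K_y$ is a cone, $W_y(x/\sqrt t)=\Pr(x+\sqrt tN\in K_y)$ solves the heat equation $\partial_t=\frac12\Delta$. At $t=1$ this says $LW_y=0$. Consequently $Lw=-J$.

We next show that $LJ\le0$. Put $u=\ln W_y$ and $q=|\nabla u|^2$. Then $Lu=-q$ and $L\nabla u=\nabla Lu-\nabla u$, so
$$Lq=2\operatorname{tr}S_y^2-2\nabla u\cdot\nabla q-2q .$$
It follows that
$$L(W_yq)=W_y\,(Lq+2\nabla u\cdot\nabla q)=2W_y(\operatorname{tr}S_y^2-q).$$
Since $\sum_y\Delta W_y=0$, we also have $J=\sum_yW_y\operatorname{tr}S_y$. Summing over $y$ and using (4),
$$LJ=2\sum_yW_y\operatorname{tr}(S_y^2-S_y)\le0 .$$

For a smooth function $f$, let $\bar f(\nu)$ be its average over $|x|^2=2\nu$. Then $\overline{Lf}=2\nu\bar f''+(d+2\nu)\bar f'$. The integrating factor $\nu^{d/2}e^\nu$ gives
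$$\bar f'(\nu)=\frac12\int_0^1s^{d/2-1}e^{-\nu(1-s)}\,\overline{Lf}(s\nu)\,ds .$$
Taking $f=J$ shows that $\bar J$ is nonincreasing. Taking $f=w$ gives
$$-\bar w'(\nu)=\frac12\int_0^1s^{d/2-1}e^{-\nu(1-s)}\,\bar J(s\nu)\,ds .\tag{7}$$

Let $D$ be the distance from $x$ to the nearest boundary line, or to the origin if $d=1$. The cells on either side of it have a total probability whose gradient has length $e^{-D^2/2}/\sqrt{2\pi}$. By the Cauchy–Schwarz inequality,
$$J\ge\Big(\sum_y|\nabla W_y|\Big)^2\ge\frac2\pi e^{-D^2}>0 .$$
The right side of (7) is therefore positive and strictly decreasing in $\nu$. This proves strict monotonicity and strict convexity.

For $d=2$ we have $D^2\le2\nu\sin^2\delta$ and $\int_0^1e^{-\nu(1-s)}ds\ge1/(1+\nu)$. Together with $\bar J(s\nu)\ge\bar J(\nu)$, these give the stated bound. ∎

## Appendix D: Proof of Lemma 4

The Gaussian integral defining $W_y$ is entire in $x$, and
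$$W_y(x+j\eta)=W_y(x)\,e^{|\eta|^2/2+j\eta\cdot m_y}\chi_y,\qquad \chi_y=\mathbb E\big[e^{j\eta\cdot(N-m_y)}\mid Y=y\big].$$
We have $|\chi_y|\le1$. By (4), the conditional covariance of $N$ is at most $I$, so $|\chi_y-1|\le|\eta|^2/2\le1/2$. Hence $W_y$ has no zero in the tube, its logarithm extends holomorphically, and $|\ln\chi_y|\le\ln2$. With $\ell_y=-\ln W_y(x)$,
$$|(W_y\ln W_y)(x+j\eta)|\le\sqrt e\,W_y(x)\big(\ell_y+\tfrac12+\ln2+|\eta\cdot m_y|\big).\tag{8}$$
Sum over $y$ and use $\sum_yW_y(x)|\eta\cdot m_y|\le\mathbb E|\eta\cdot N|\le\sqrt{2/\pi}$. Since $\frac12+\ln2+\sqrt{2/\pi}<2$, the first bound follows.

Now let $p=1-W_0(x)\le1/4$. Then $\ell_y\ge1$ for $y\ne0$, so $p\le w(x)$. Jensen's inequality gives
$$W_y(x)e^{\pm\eta\cdot m_y}\le\mathbb Ee^{\pm\eta\cdot N}\le\sqrt e,$$
so $|\eta\cdot m_y|\le\ell_y+\frac12$. By (8), the terms with $y\ne0$ contribute at most $4\sqrt e\,w(x)$.

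For $y=0$, we have $|1-W_0(x+j\eta)|\le\sum_{y\neq0}|W_y(x+j\eta)|\le\sqrt e\,p<1/2$. Since $|z\ln z|\le3|1-z|$ for $|1-z|\le1/2$, this term contributes at most $3\sqrt e\,w(x)$. The second bound follows from $7\sqrt e<12$. ∎

## Appendix E: Proof of Proposition 2

Let $n_\pm$ be the inward unit normals to the two sides of $K_0$, and let $\hat e$ be the unit vector along its bisector. Then $n_++n_-=2\sin\delta\,\hat e$. Put $a=\sqrt{2\nu}\sin\delta$ and $x_a=\sqrt{2\nu}\,\hat e$, so that $n_\pm\cdot x_a=a$. Define
$$f_a(v)=\frac{w(x_a+v/a)}{\psi(a^2/2)} .$$
All limits below are as $a\to\infty$ with $b$ fixed. We use $\psi(t)\sim tQ(\sqrt{2t})\sim\sqrt{t/4\pi}\,e^{-t}$ as $t\to\infty$.

*Step 1: the local limit.* Let $v$ be bounded and $x=x_a+v/a$. The two side lines of $K_0$ are at distances $D_\pm=a+n_\pm\cdot v/a$ from $x$. The other boundary lines are at distance at least $a\sin3\delta/\sin\delta-o(1)$, and $\sin3\delta>\sin\delta$.

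The output records the side of each boundary line on which $x+N$ falls. Subadditivity of entropy therefore gives
$$w(x)\le(1+o(1))\big[\psi(D_+^2/2)+\psi(D_-^2/2)\big].$$
The two sectors adjacent to $K_0$ have probabilities $(1+o(1))Q(D_\pm)$. Their terms in $w$ give the matching lower bound. Thus, locally uniformly,
$$f_a(v)\to f(v)=e^{-n_+\cdot v}+e^{-n_-\cdot v}.$$

By the second bound of Lemma 4, the $f_a$ are eventually uniformly bounded on each bounded subset of $\mathbb C^2$. By Montel's theorem and the identity theorem, all their derivatives converge as well. The Hessian of $f$ is positive definite, so $f_a$ is eventually convex on any fixed ball. Moreover $f_a(0)\to2$, and reflection symmetry gives
$$\nabla f_a(0)=-2\lambda_a\sin\delta\,\hat e,\qquad\lambda_a\to1.$$

*Step 2: the global bound.* Put $s=(a^2-|x|^2\sin^2\delta)/2$. We claim that for large $a$ and all $x$,
$$\frac{w(x)}{\psi(a^2/2)}\ge f_a(0)+2\lambda_as.\tag{9}$$
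If $|x|^2=2t$, then $s=(\nu-t)\sin^2\delta$. So (9) is the proposition, with $\mu=2\lambda_a\psi(a^2/2)\sin^2\delta$.

By symmetry, assume $x\in K_0$. Let $D=\min_\pm n_\pm\cdot x$ and $s'=(a^2-D^2)/2$. Since $D\le|x|\sin\delta$, we have $s'\ge s$. There are three cases.

1. Suppose $s\le-2$. Then the right side of (9) is negative for large $a$.

2. Suppose $s'\ge3$. The side of the nearest line is a function of $Y$, so $w(x)\ge\psi(a^2/2-s')$. The ratio $\psi(a^2/2-s')/\psi(a^2/2)$ is convex in $s'$ by Lemma 3. It equals $1$ at $s'=0$, and at $s'=3$ it tends to $e^3>19$. For large $a$ it is therefore at least $1+6s'$, which exceeds $3+3s'\ge f_a(0)+2\lambda_as$.

3. Suppose $s>-2$ and $s'<3$. Write $x=x_a+v/a$. The bound $D\ge\sqrt{a^2-6}$ gives $n_\pm\cdot v\ge-6$. The bound $|x|\sin\delta\le\sqrt{a^2+4}$ gives $(n_++n_-)\cdot v\le4$. So $v$ lies in a fixed triangle containing $0$, on which $f_a$ is convex for large $a$. Hence
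$$f_a(v)\ge f_a(0)-2\lambda_a\sin\delta\,(\hat e\cdot v)\ge f_a(0)+2\lambda_as,$$
because $s=-\sin\delta\,(\hat e\cdot v)-|v|^2\sin^2\delta/(2a^2)$.

This proves (9). ∎
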